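# A Mandelstam representation for the box diagram in AdS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Mellin amplitude of the one-loop scalar box diagram in $AdS_{d+1}$ for general $d$ and for arbitrary dimensions of the four external and four internal lines. When the diagram converges and admits a Mellin contour, the amplitude is an absolutely convergent sum over simultaneous poles in $s$ and $t$, with no single-pole or polynomial remainder. We give every residue as a finite sum of Gamma functions. For external dimension two and equal internal masses the residue is a single balanced ${}_4F_3$, and in $AdS_4$ the amplitude factorizes into a function of $s$ times a function of $t$. As an application we obtain the contribution of the boxes to the leading-twist anomalous dimensions at $O(1/N^4)$. This performs the infinite spin sum of $\phi^3$ theory for general $d$ and $\Delta_\phi$.

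## 1 Introduction

The conformal bootstrap has made many loop computations in AdS possible. In [1] it was shown that the tree-level data of a large $N$ CFT determine the poles of its one-loop Mellin amplitude. Using the Polyakov-Mellin equations of [2], Ghosh [3] applied this for general $d$ and $\Delta_\phi$. He found the one-loop anomalous dimensions of $\phi^4$ theory and fixed the residues of the bubble and triangle diagrams. Bubbles are now well understood [4–6], and in $AdS_3$ the one-loop data of $\phi^4$ theory are known for all twists and spins [7]. These diagrams are accessible because only scalars appear in their cuts. The cut of the box contains all spins, and the resulting sum is the first open problem listed in [3].

For the box, the spin sum has been done at special dimensions [1,8]. General dimensions have been treated through multiple Mellin-Barnes and parametric integrals [9–11], and through spectral integrals over $6j$ symbols [6,12]. It was argued in [12] that the Mellin amplitude must contain simultaneous poles in $s$ and $t$, and its full computation was posed as a problem. Amplitudes with *only* simultaneous poles have been bootstrapped in supersymmetric theories [13–15], where the absence of single poles is an ansatz that is checked case by case. The same structure occurs for certain tree diagrams with bound states [16]. That paper notes that no closed expression is available for the box with generic dimensions, and we know of none since.

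In this paper we compute the general box. We show that its Mellin amplitude is

$$
M(s,t)=\int_0^1\!da\int_0^1\!db\;a^{s_0-s-1}\,b^{t_0-t-1}\rho(a,b)=\sum_{m,n=0}^\infty\frac{c_{mn}}{(s-s_0-m)(t-t_0-n)} ,
\tag{1.1}
$$

where $s_0$ and $t_0$ are the two-particle thresholds. The positive density $\rho$ is given in (3.6) and the residues $c_{mn}$ in (3.14). We start from the bulk integral and make no ansatz, so the regular part, which the method of [1,3] leaves undetermined, is fixed as well.

In the second half of the paper we reduce $c_{mn}$ to closed form for a family with arbitrary $d$ and internal mass. We then extract anomalous dimensions and compare with known tree-level data. A Jacobian and an estimate are given in the appendices.

## 2 Witten diagrams in Mellin space

### 2.1 Conventions

We set $h=d/2$ and use Poincaré coordinates $X=(z,w)$ with measure $dz\,d^dw/z^{d+1}$. The propagators are

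$$
K_\Delta(x;X)=\Big(\frac{z}{z^2+(w-x)^2}\Big)^{\Delta}=\frac1{\Gamma(\Delta)}\int_0^\infty\frac{d\tau}{\tau}\,\tau^\Delta\, e^{-\tau\frac{z^2+(w-x)^2}{z}},
\tag{2.1}
$$

$$
G_\sigma(X,X')=\frac1{2\pi^h}\int_0^\infty\frac{d\alpha}{\alpha}\,\alpha^h I_\nu(2\alpha)\,e^{-\alpha\frac{z^2+z'^2+(w-w')^2}{zz'}},\qquad \nu=\sigma-h .
\tag{2.2}
$$

Expanding the Bessel function in (2.2) gives the usual hypergeometric series. The box is

$$
\mathcal A=\int\prod_{i=1}^4 dX_i\,K_{\Delta_i}(x_i;X_i)\prod_{e=ij}G_{\sigma_e}(X_i,X_j),\qquad e\in\{12,23,34,41\}.
\tag{2.3}
$$

We take $\Delta_i>0$, $\sigma_e>0$ and $\nu_e>-1$, and define

$$
\Sigma=\tfrac12\sum_i\Delta_i,\qquad s_0=\tfrac12(\sigma_{23}+\sigma_{41}),\qquad t_0=\tfrac12(\sigma_{12}+\sigma_{34}).
$$

The Mellin amplitude is defined by

$$
\mathcal A=\int[ds][dt]\,M(s,t)\prod_{i<j}\Gamma(\delta_{ij})\,(x_{ij}^2)^{-\delta_{ij}},
\tag{2.4}
$$

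where $[ds]=ds/2\pi i$, $\sum_{j\ne i}\delta_{ij}=\Delta_i$, $s=\frac12(\Delta_1+\Delta_2)-\delta_{12}$ and $t=\frac12(\Delta_1+\Delta_4)-\delta_{14}$. For identical scalars, our $s$ is that of [3] and our $t$ exceeds theirs by $\Delta_\phi$.

We make two assumptions.

1. The integral (2.3) is finite for some configuration of distinct points. By short-distance power counting this requires $d<7$.
2. There is a straight contour with all $\mathrm{Re}\,\delta_{ij}>0$, $\mathrm{Re}\,s<s_0$ and $\mathrm{Re}\,t<t_0$.

We will see in section 3.3 that for equal external dimensions the second follows from the first. On such a contour Symanzik's formula [17] reads

$$
\mathcal D(R_{ij})\equiv2\int\prod_i\frac{d\tau_i}{\tau_i}\tau_i^{\Delta_i}\,e^{-\sum_{i<j}\tau_i\tau_jR_{ij}}=\int[ds][dt]\prod_{i<j}\Gamma(\delta_{ij})R_{ij}^{-\delta_{ij}} .
\tag{2.5}
$$

Up to a constant, $\mathcal D(x_{ij}^2)$ is the contact diagram.

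### 2.2 Integrating over AdS

Insert (2.1) and (2.2) in (2.3). The integrand is positive, so the integrals may be done in any order. Define a symmetric matrix $A$ by

$$
A_{ii}=\lambda_i\equiv\tau_iz_i+\sum_{j}\alpha_{ij}\frac{z_i}{z_j},\qquad A_{ij}=-\alpha_{ij}\quad(i\ne j),
$$

with $\alpha_{13}=\alpha_{24}=0$. With $v_i=1/z_i$, the definition of $\lambda_i$ says that $Av=\tau$.

The quadratic form in the $w_i$ has matrix $v_iA_{ij}v_j$, so $A$ is positive definite. Write $\Omega=A^{-1}$. Using $v=\Omega\tau$, the Gaussian integral over the $w_i$ gives

$$
\pi^{4h}(\det A)^{-h}\prod_i z_i^d\;\exp\Big(-\sum_{i<j}\tau_i\tau_j\Omega_{ij}x_{ij}^2\Big).
$$

The terms in the exponent that do not involve the $w_i$ add up to $-\mathrm{tr}A$.

Next we trade the $z_i$ for the $\lambda_i$ at fixed $\alpha$ and $\tau$. This change of variables was introduced for the hyperbolic sigma model in [18]. If $A$ is positive definite and the four $\alpha_e$ are positive, the Neumann series about the diagonal part of $A$ shows that all $\Omega_{ij}>0$. Hence $v=\Omega\tau$ is positive, and the map is a bijection onto the set $A>0$. Differentiating $Av=\tau$ gives $\prod dz_i/z_i=d^4\lambda/\det A$. Therefore

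$$
\mathcal A=\frac1{32\prod_i\Gamma(\Delta_i)}\int_{A>0}d^4\alpha\,d^4\lambda\;\frac{e^{-\mathrm{tr}A}}{(\det A)^{h+1}}\prod_e\alpha_e^{h-1}I_{\nu_e}(2\alpha_e)\;\mathcal D(\Omega_{ij}x_{ij}^2).
\tag{2.6}
$$

Related parametric representations appear in [4,10,11].

## 3 The box diagram

### 3.1 Schwinger parameters

By (2.5), $s$ and $t$ couple to $A$ only through the two ratios

$$
a=\frac{\Omega_{13}\Omega_{24}}{\Omega_{12}\Omega_{34}},\qquad b=\frac{\Omega_{13}\Omega_{24}}{\Omega_{14}\Omega_{23}} .
$$

We want to use these as integration variables. Jacobi's formula for the minors of an inverse gives

$$
\Omega_{12}\Omega_{34}-\Omega_{13}\Omega_{24}=\frac{\alpha_{12}\alpha_{34}}{\det A},\qquad
\Omega_{22}\Omega_{13}-\Omega_{12}\Omega_{23}=\frac{\alpha_{34}\alpha_{41}}{\det A},
\tag{3.1}
$$

together with their cyclic images. The first relation shows that $0<a,b<1$. There is a unique positive rescaling $\Omega_{ij}=\epsilon_i\epsilon_j\hat\Omega_{ij}$ such that

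$$
\hat\Omega=\begin{pmatrix}1+g_1&\sqrt b&\sqrt{ab}&\sqrt a\\ \sqrt b&1+g_2&\sqrt a&\sqrt{ab}\\ \sqrt{ab}&\sqrt a&1+g_3&\sqrt b\\ \sqrt a&\sqrt{ab}&\sqrt b&1+g_4\end{pmatrix},
$$

and the second relation in (3.1) shows that $g_i>0$.

Put $\Theta=(1-a)(1-b)$. The $13$ and $24$ cofactors of $\hat\Omega$ are

$$
-\sqrt{ab}\,(g_2g_4-\Theta),\qquad -\sqrt{ab}\,(g_1g_3-\Theta).
\tag{3.2}
$$

Both must vanish, since $A_{13}=A_{24}=0$. The general solution is $g_i=T_eT_{e'}$, where $e,e'$ are the edges meeting at vertex $i$ and

$$
T_{12},\,T_{34}=\sqrt{1-b}\;e^{\pm\theta},\qquad T_{41},\,T_{23}=\sqrt{1-a}\;e^{\pm\varphi},\qquad \theta,\varphi\in\mathbb R .
$$

The $T_e$ play the role of Schwinger parameters, and we write $\Lambda=\sum_eT_e$.

To invert $\hat\Omega$, set $r_{12}=r_{34}=\sqrt b$ and $r_{23}=r_{41}=\sqrt a$. Define $B$ by

$$
B_{ii}=\frac1{T_e}+\frac1{T_{e'}},\qquad B_{ij}=-\frac{r_e}{T_e}\ \ (e=ij),\qquad B_{13}=B_{24}=0 .
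$$

Multiplying out, with $T_{12}T_{34}=1-b$ and $T_{23}T_{41}=1-a$, we find

$$
B\,\hat\Omega=\Lambda\,\mathbb 1,\qquad \det B=\frac{\Lambda^2}{\Theta}.
\tag{3.3}
$$

The determinant follows by applying (3.1) to $B$. With $\xi_i=1/(\Lambda\epsilon_i^2)$ we then have $A_{ij}=\sqrt{\xi_i\xi_j}\,B_{ij}$.

Conversely, $B$ is strictly diagonally dominant for all $a,b\in(0,1)$ and all real $\theta,\varphi$. So $(a,b,\theta,\varphi,\xi_i)$ cover the domain of (2.6) exactly once. The Jacobian is computed in appendix A:

$$
d^4\alpha\,d^4\lambda=\frac{\Lambda^2}{4\Theta^3}\,da\,db\,d\theta\,d\varphi\prod_i\xi_i\,d\xi_i .
\tag{3.4}
$$

We substitute this in (2.6) and use

$$
\prod_e\alpha_e=\frac{ab}{\Theta}\prod_i\xi_i,\qquad \det A=\frac{\Lambda^2}{\Theta}\prod_i\xi_i,\qquad \mathcal D(\Omega_{ij}x_{ij}^2)=\mathcal D(\hat\Omega_{ij}x_{ij}^2)\prod_i\epsilon_i^{-\Delta_i}.
$$

The box becomes a positive superposition of contact diagrams,

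$$
\mathcal A=\int_0^1da\int_0^1db\;a^{s_0-1}b^{t_0-1}\,\rho(a,b)\,\mathcal D(\hat\Omega_{ij}x_{ij}^2),
\tag{3.5}
$$

with density

$$
\boxed{\;\rho(a,b)=\frac{1}{128\,\Theta\prod_i\Gamma(\Delta_i)}\int_{\mathbb R^2} d\theta\,d\varphi\;\Lambda^{\Sigma-d}\int_0^\infty\prod_i\frac{d\xi_i}{\xi_i}\xi_i^{\Delta_i/2}\prod_{e=ij}\frac{e^{-(\xi_i+\xi_j)/T_e}}{r_e^{\nu_e}}\,I_{\nu_e}\Big(\frac{2r_e\sqrt{\xi_i\xi_j}}{T_e}\Big).\;}
\tag{3.6}
$$

### 3.2 Sum over simultaneous poles

The function $\mathcal D$ is positive and decreases in each argument, and $\hat\Omega_{ij}\le1$ for $i\neq j$. So finiteness of (3.5) implies

$$
\int_{[1/2,1)^2}da\,db\;\rho(a,b)<\infty .
\tag{3.7}
$$

This alone controls $\rho$ at complex arguments. In appendix B we show that $\rho$ is holomorphic for $|a|,|b|<1$ and that

$$
|\rho(a,b)|\le \text{const}\cdot\rho(\tilde a,\tilde b)\qquad\text{for }\tilde a,\tilde b\in[\tfrac12,1).
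\tag{3.8}
$$

The constant is uniform as long as $|1-a|/(1-\tilde a)$ and $|1-b|/(1-\tilde b)$ stay in a fixed compact subset of $(0,\infty)$.

Write $\rho=\sum c_{mn}a^mb^n$. Take $a=Re^{i\vartheta}$ and $b=Re^{i\vartheta'}$, with $\frac12\le R<1$ and $|\vartheta|,|\vartheta'|\le\pi$. In (3.8) we may choose

$$
1-\tilde a=\frac{1-R+|\vartheta|}{10},\qquad 1-\tilde b=\frac{1-R+|\vartheta'|}{10}.
$$

Then $\int d\vartheta\, d\vartheta'\,|\rho|$ is bounded by a multiple of (3.7), uniformly in $R$.

Hardy's inequality [19] states that a function $f=\sum f_ma^m$ holomorphic on the closed unit disc obeys

$$
\sum_m\frac{|f_m|}{m+1}\le\frac12\int_{-\pi}^\pi|f(e^{i\vartheta})|\,d\vartheta .
$$

We apply it to $\rho(Ra,Rb)$ in each variable in turn and let $R\to1$. This gives

$$
\sum_{m,n}\frac{|c_{mn}|}{(m+1)(n+1)}<\infty .
\tag{3.9}
$$

Now insert (2.5) in (3.5) and note that $\prod_{i<j}\hat\Omega_{ij}^{-\delta_{ij}}=a^{-s}b^{-t}$. By (3.9) the integral over $a$ and $b$ converges absolutely on the contour. It can therefore be exchanged with the Mellin integral and done term by term:

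$$
\boxed{\;M(s,t)=\int_0^1\!da\int_0^1\!db\;a^{s_0-s-1}b^{t_0-t-1}\rho(a,b)=\sum_{m,n\ge0}\frac{c_{mn}}{(s-s_0-m)(t-t_0-n)}.\;}
\tag{3.10}
$$

The series converges absolutely away from its poles and continues $M$ to all $s$ and $t$. It is the whole amplitude, with no single-pole or polynomial term to be added.

Since $\rho>0$, the amplitude and all its derivatives $\partial_s^j\partial_t^kM$ are positive for real $s<s_0$, $t<t_0$. This is an AdS counterpart of the complete monotonicity found in flat space in [20].

### 3.3 Residues

Expand each Bessel function in (3.6), with summation index $k_e\ge0$. For the two edges $e,e'$ at vertex $i$ define

$$
N_i=\frac{\sigma_e+\sigma_{e'}+\Delta_i-d}{2}+k_e+k_{e'},\qquad E_i=\frac{\sigma_e+\sigma_{e'}-\Delta_i}{2}+k_e+k_{e'} .
$$

The $\xi_i$ integrals give $\Gamma(N_i)B_{ii}^{-N_i}$, which leaves

$$
\int d\theta\,d\varphi\;\Lambda^{\Sigma-d}\prod_eT_e^{-\nu_e-2k_e}\prod_iB_{ii}^{-N_i}.
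$$

We change variables to

$$
y=\frac{T_{41}}{T_{12}+T_{41}},\qquad y'=\frac{T_{23}}{T_{12}+T_{23}},
$$

and write $\bar y=1-y$, $\bar y'=1-y'$ and $\eta=(b-a)/(1-a)$. Then

$$
\begin{gathered}
T_{12}^2=(1-a)\frac{\bar y\bar y'}{yy'},\qquad (T_{41},T_{23},T_{34})=T_{12}\Big(\frac y{\bar y},\ \frac{y'}{\bar y'},\ (1-\eta)\frac{yy'}{\bar y\bar y'}\Big),\\
\Lambda=T_{12}\frac{1-\eta yy'}{\bar y\bar y'},\qquad d\theta\,d\varphi=\frac{dy\,dy'}{2\,y\bar y\,y'\bar y'},\\
(B_{11},B_{22},B_{33},B_{44})=\frac1{T_{12}}\Big(\frac1y,\ \frac1{y'},\ \frac{\bar y'(1-\eta y)}{(1-\eta)yy'},\ \frac{\bar y(1-\eta y')}{(1-\eta)yy'}\Big).
\end{gathered}
\tag{3.11}
$$

Collecting powers we get

$$
\rho=\sum_{k}W_k\,a^{k_{23}+k_{41}}b^{k_{12}+k_{34}}(1-a)^{\Sigma-h-2}(1-\eta)^{L}\int_0^1\!\!\int_0^1\frac{dy\,dy'\;y^{E_2-1}\bar y^{E_4-1}y'^{E_1-1}\bar y'^{E_3-1}}{(1-\eta y)^{N_3}(1-\eta y')^{N_4}(1-\eta yy')^{d-\Sigma}},
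\tag{3.12}
$$

where

$$
W_k=\frac1{256}\prod_i\frac{\Gamma(N_i)}{\Gamma(\Delta_i)}\prod_e\frac1{k_e!\,\Gamma(\nu_e+k_e+1)},\qquad L=N_3+N_4-\nu_{34}-2k_{34}-1 .
$$

For real $a,b\in(0,1)$ all terms are positive. A finite diagram must therefore have $N_i>0$ and $E_i>0$ at $k=0$. For equal external dimensions $\Delta_\phi$ this gives $s_0+t_0-\Delta_\phi=E_1+E_3>0$. A Mellin contour is then obtained by taking $\mathrm{Re}\,s$ just below $\min(s_0,\Delta_\phi)$ and $\mathrm{Re}\,t$ just below $\min(t_0,\Delta_\phi)$.

The series (3.12) converges uniformly in a complex neighbourhood of $a=b=0$ (appendix B), so we may read off Taylor coefficients term by term. The double integral equals $\sum_jf_j\eta^j$, with

$$
f_j=\sum_{j_1+j_2+j_3=j}\frac{(N_3)_{j_1}(N_4)_{j_2}(d-\Sigma)_{j_3}}{j_1!\,j_2!\,j_3!}\,\mathrm B(E_2+j_1+j_3,E_4)\,\mathrm B(E_1+j_2+j_3,E_3),
\tag{3.13}
$$

where $\mathrm B$ is the Euler beta function. Since $\eta$ vanishes at the origin, only finitely many $j$ contribute at each order. Expanding $\eta^j$ in powers of $1-\eta=(1-b)/(1-a)$ gives

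$$
\boxed{\;c_{mn}=\sum_{k}W_k\sum_{j=0}^{m'+n'}f_j\sum_{l=0}^{j}(-1)^l\binom jl\frac{(L+l+h+2-\Sigma)_{m'}\,(-L-l)_{n'}}{m'!\;n'!}.\;}
\tag{3.14}
$$

Here $m'=m-k_{23}-k_{41}$ and $n'=n-k_{12}-k_{34}$, and the sum over $k$ is restricted to $m',n'\ge0$. Every sum is finite.

We write the first two residues explicitly. With $N_i,E_i$ taken at $k=0$, $Y=E_2/(E_2+E_4)$ and $Y'=E_1/(E_1+E_3)$,

$$
c_{00}=\frac{\prod_i\Gamma(N_i)\Gamma(E_i)/\Gamma(\Delta_i)}{256\,\Gamma(E_1+E_3)\,\Gamma(E_2+E_4)\prod_e\Gamma(\nu_e+1)},
\tag{3.15}
$$

$$
\frac{c_{01}}{c_{00}}=\nu_{34}+1-N_3\bar Y-N_4\bar Y'+\Big(d-\Sigma+\frac{N_1N_2}{\nu_{12}+1}\Big)YY'+\frac{N_3N_4}{\nu_{34}+1}\bar Y\bar Y' .
$$

The last expression must be invariant under the reflection $1\leftrightarrow4$, $2\leftrightarrow3$. This is not manifest, but it holds by $N_1+N_3+d-\Sigma=E_2+E_4$ and the analogous relation for $N_2+N_4$.

## 4 Closed forms for $\Delta_i=2$

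Now let all $\Delta_i=2$ and all $\sigma_e=\sigma$, with $\sigma$ and $d$ left free. The $\xi$ integrals in (3.6) can be done with Weber's formula [21], valid for $\nu>-1$:

$$
\int_0^\infty d\xi\,e^{-\lambda\xi}I_\nu(2p\sqrt\xi)\,I_\nu(2p'\sqrt\xi)=\frac1\lambda\,e^{(p^2+p'^2)/\lambda}\,I_\nu\Big(\frac{2pp'}{\lambda}\Big).
$$

Each use of it is a step of Gaussian elimination on $B$. Let $\Pi=\prod_er_e/T_e=ab/\Theta$, and let $D$ be the principal minor of $B$ on the vertices $2,3,4$. Integrating over $\xi_2,\xi_3,\xi_4$ leaves

$$
\frac1D\int_0^\infty d\xi_1\,e^{-\xi_1(\det B+2\Pi)/D}\,I_\nu\Big(\frac{2\Pi\xi_1}{D}\Big)=\frac{\mu^{-\nu}}{\Pi\,(\mu-\mu^{-1})},\qquad \mu+\frac1\mu=2+\frac{\Lambda^2}{ab},
$$

with $\mu>1$. Hence

$$
\rho(a,b)=\frac{(ab)^{-\nu-1}}{128}\int d\theta\,d\varphi\;\Lambda^{4-d}\,\frac{\mu^{-\nu}}{\mu-\mu^{-1}} .
\tag{4.1}
$$

On $[\frac12,1)^2$ the integrand is comparable to $\Lambda^{3-d}(1+\Lambda)^{-2\nu-1}$, and $da\,db\,d\theta\,d\varphi=d^4T$. So (3.7) holds, and the diagram is finite, exactly when $d<7$ and $\sigma>1$.

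Near $a=b=0$ we use the binomial series

$$
\frac{\mu^{-\nu}}{\mu-\mu^{-1}}=\sum_{k\ge0}(-1)^k\binom{2\nu+2k}{k}\Big(\frac{ab}{\Lambda^2}\Big)^{\nu+1+k}.
$$

The $k$-th term involves $\Lambda^{-2\beta}$ with $\beta=\sigma-1+k$. By (3.11),

$$
\int\frac{d\theta\,d\varphi}{\Lambda^{2\beta}}=\frac{\mathrm B(\beta,\beta)^2}{2(1-a)^\beta}\,{}_2F_1(\beta,\beta;2\beta;\eta)=\frac{\mathrm B(\beta,\beta)^2}{2}\sum_{m,n}\frac{(\beta)_{m+n}(\beta)_m(\beta)_n}{(2\beta)_{m+n}\,m!\,n!}\,a^mb^n .
$$

The second equality follows from Euler's integral, using $(1-a)(1-\eta y)=1-a\bar y-by$. Collecting the coefficient of $a^mb^n$ in (4.1),

$$
c_{mn}=\frac{\Gamma(\sigma-1+m)\,\Gamma(\sigma-1+n)}{256\,\Gamma(2\sigma-2+m+n)}\sum_{k=0}^{\min(m,n)}(-1)^k\binom{2\nu+2k}{k}\frac{\Gamma(\sigma-1+k)\,\Gamma(\sigma-1+m+n-k)}{\Gamma(2\sigma-2+2k)\,(m-k)!\,(n-k)!}.
$$

The duplication formula turns this into

$$
\boxed{\;c_{mn}=c_{00}\,\frac{(\sigma-1)_m(\sigma-1)_n(\sigma-1)_{m+n}}{m!\,n!\,(2\sigma-2)_{m+n}}\;{}_4F_3\!\left[\begin{matrix}-m,\ -n,\ \nu+\frac12,\ \nu+1\\ 2\nu+1,\ \sigma-\frac12,\ 2-\sigma-m-n\end{matrix};1\right]\;}
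\tag{4.2}
$$

with $c_{00}=\mathrm B(\sigma-1,\sigma-1)^2/256$, as in (3.15). At $\nu=-\frac12$ the ${}_4F_3$ is understood as a limit.

The series is balanced. In three cases an upper and a lower parameter cancel, and Saalschütz's theorem sums it:

$$
c_{mn}=c_{00}\,\frac{(\sigma-1)_m^2\,(\sigma-1)_n^2\,(\kappa)_{m+n}}{m!\,n!\,(\kappa)_m(\kappa)_n\,(2\sigma-2)_{m+n}},\qquad
\kappa=\begin{cases}2\sigma-1,&d=2,\\ 2\sigma-2,&d=3,\\ \sigma-\frac12,&\sigma=h.\end{cases}
\tag{4.3}
$$

In $d=3$ the sums over $m$ and $n$ decouple. For any internal mass the $AdS_4$ box therefore factorizes:

$$
M(s,t)=c_{00}\,f(s)f(t),\qquad f(s)=\frac1{\sigma-s}\,{}_3F_2\!\left[\begin{matrix}\sigma-1,\ \sigma-1,\ \sigma-s\\ 2\sigma-2,\ \sigma-s+1\end{matrix};1\right].
\tag{4.4}
$$

For the conformally coupled scalar, $\sigma=2$, this is

$$
M(s,t)=\frac1{256}\,\frac{\psi(2-s)-\psi(1)}{1-s}\;\frac{\psi(2-t)-\psi(1)}{1-t}.
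$$

In $d=4$ with $\sigma=2$,

$$
c_{mn}=\frac1{256}\,\frac{m!\,n!\,(\frac32)_{m+n}}{(\frac32)_m(\frac32)_n\,(m+n+1)!}.
\tag{4.5}
$$

For example $256\,c_{11}=\frac5{18}$. The general formula (3.14) gives $\frac16-\frac13+\frac49=\frac5{18}$, where the three terms come from $\sum_e k_e=0,1,2$.

For $\sigma=h$ and large $m,n$, (4.3) behaves as $(mn)^{(d-5)/2}(m+n)^{(3-d)/2}$. This is the behaviour that reproduces the massless flat-space box in $d+1$ dimensions [14].

## 5 Anomalous dimensions at $O(1/N^4)$

Consider identical external scalars of dimension $\Delta_\phi$, equal internal dimensions $\sigma\ge\Delta_\phi$, and a cubic coupling $g\sim1/N$. For unit-normalized operators the three orderings of the box contribute

$$
\mathcal M=g^4\mathcal C^2\big[M(s,t)+M(s,u)+M(t,u)\big],\qquad u=2\Delta_\phi-s-t,\qquad \mathcal C=\frac{\Gamma(\Delta_\phi)}{2\pi^h\Gamma(\Delta_\phi-h+1)} .
$$

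As in [1–3], we project on continuous Hahn polynomials of even degree $\ell$. With $t'=t-\Delta_\phi$,

$$
q_\ell(s)=\int[dt']\,\Gamma^2(-t')\Gamma^2(s+t')\,F_\ell\,\mathcal M,\qquad F_\ell={}_3F_2(-\ell,2s+\ell-1,s+t';s,s;1).
$$

An operator of spin $\ell$ and twist $2\Delta_\phi+\gamma_{0,\ell}$ gives a pole in $s$ with residue proportional to $F_\ell$. Put $\varepsilon=\Delta_\phi-s$. Orthogonality then gives, order by order in $g$ and with $\mathcal M$ the full connected amplitude,

$$
\Gamma^2(\varepsilon)\,q_\ell(s)=\frac{Z_\ell}{\varepsilon+\gamma_{0,\ell}/2}-\frac2\varepsilon+\text{regular}.
\tag{5.1}
$$

Here $Z_\ell=2+O(g^2)$ is a rescaled OPE coefficient, and the second term removes the disconnected part.

We need the Mellin representation of the collinear block [1,3]:

$$
\int[dt']\,V^{t'}\Gamma^2(-t')\Gamma^2(s+t')F_\ell=H_\ell(s;V)\equiv\frac{\Gamma^2(s)\Gamma^2(s+\ell)}{\Gamma(2s+2\ell)}(1-V)^\ell\,{}_2F_1(s+\ell,s+\ell;2s+2\ell;1-V).
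$$

For even $\ell$ it is non-negative and obeys $H_\ell(s;1/V)=V^sH_\ell(s;V)$. In (3.10) the dependence on $t$ is a pure power, so the boxes give

$$
q^{\rm box}_\ell(s)=g^4\mathcal C^2\int_0^1\!da\int_0^1\!db\;\rho(a,b)\,b^{\sigma-\Delta_\phi+s-1}\Big[2a^{\sigma-s-1}H_\ell(s;b)+a^{\sigma-\Delta_\phi-1}H_\ell(s;b/a)\Big].
\tag{5.2}
$$

### 5.1 $\phi\chi^2$ theory

Take the interaction $\frac g2\phi\chi^2$, where $\chi$ has dimension $\sigma>\Delta_\phi$. The boxes are the leading connected diagrams in $\langle\phi\phi\phi\phi\rangle$, and (5.2) is regular at $s=\Delta_\phi$. From (5.1),

$$
\gamma_{0,\ell}=-g^4\mathcal C^2\int_0^1\!da\int_0^1\!db\;a^{\sigma-\Delta_\phi-1}b^{\sigma-1}\rho(a,b)\big[2H_\ell(\Delta_\phi;b)+H_\ell(\Delta_\phi;b/a)\big].
\tag{5.3}
$$

This holds for every even spin, including $\ell=0$. Since $\rho>0$, all these anomalous dimensions are negative.

### 5.2 $\phi^3$ theory

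For the interaction $\frac g{3!}\phi^3$ we have $\sigma=\Delta_\phi$, and (5.2) has a simple pole at $\varepsilon=0$. Let superscripts $(1)$ and $(2)$ denote the orders $g^2$ and $g^4$, and put $\hat q_\ell=\Gamma^2(1+\varepsilon)q_\ell$. For $\ell>0$, expanding (5.1) gives

$$
\hat q^{(1)}_\ell=-\gamma^{(1)}_{0,\ell}+Z^{(1)}_\ell\varepsilon+O(\varepsilon^2),\qquad
\hat q^{(2)}_\ell=\frac{(\gamma^{(1)}_{0,\ell})^2}{2\varepsilon}-\gamma^{(2)}_{0,\ell}-\frac12Z^{(1)}_\ell\gamma^{(1)}_{0,\ell}+O(\varepsilon).
\tag{5.4}
$$

The boxes therefore contribute to $\gamma^{(2)}_{0,\ell}$ through the finite part of $-\Gamma^2(1+\varepsilon)\,q^{\rm box}_\ell$, and no sum over exchanged spins remains. The other one-loop diagrams of $\phi^3+\phi^4$ theory each depend on a single Mellin variable and involve only scalar exchange, which is the situation treated in [3].

The pole in (5.4) relates our result to tree-level data that we have not used:

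$$
(\gamma^{(1)}_{0,\ell})^2=4g^4\mathcal C^2\int_0^1db\;b^{\Delta_\phi-1}\rho(0,b)\,H_\ell(\Delta_\phi;b).
\tag{5.5}
$$

We make three comparisons.

**Large spin, any $d$ and $\Delta_\phi$.** At large $\ell$ we have $H_\ell\to2\Gamma^2(\Delta_\phi)K_0(2\ell\sqrt b)$, and only $c_{00}$ contributes. Then (5.5) and (3.15) give

$$
|\gamma^{(1)}_{0,\ell}|\to\frac{g^2\mathcal C}{8}\,\frac{\Gamma^2(\frac{3\Delta_\phi-d}2)\,\Gamma^2(\frac{\Delta_\phi}2)}{\Gamma(\Delta_\phi)\,\Gamma^2(\Delta_\phi-h+1)}\;\ell^{-\Delta_\phi}.
$$

This agrees with the lightcone bootstrap result [22], evaluated with the OPE coefficient of the cubic vertex.

**Finite spin, $\Delta_\phi=2$.** The $t$-channel exchange amplitude is $g^2\mathcal C/(16(1-t))$. Together with the $u$-channel it gives $\gamma^{(1)}_{0,\ell}=-g^2\mathcal C/(8J^2)$, where $J^2=(\ell+1)(\ell+2)$. On the other hand, (4.2) gives $\rho(0,b)=-\log(1-b)/(256\,b)$. The Casimir equation for $H_\ell$ gives

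$$
-\int_0^1db\,\log(1-b)\,H_\ell(2;b)=\frac1{J^2}\int_0^1db\,H_\ell(2;b)=\frac1{J^4}.
$$

Both sides of (5.5) thus equal $g^4\mathcal C^2/(64J^4)$.

**All twists, $d=4$ and $\Delta_\phi=2$.** Here $\gamma^{(1)}_{n,\ell>0}\propto1/((\ell+1)(\ell+2n+2))$ [1]. Let $U=z\bar z$ and $V=(1-z)(1-\bar z)$ be the cross-ratios. In the sum of $(\gamma^{(1)}_{n,\ell})^2$ against mean-field OPE coefficients and blocks, the spin sum produces $\log^2(1-\bar z)$ times the Legendre polynomial $P_n(2/\bar z-1)$. Heine's formula does the sum over $n$, and the coefficient of $\log^2U\log^2V$ comes out proportional to $U^2/(z-\bar z)^2$. From (4.5) the same coefficient is proportional to

$$
\sum_{m,n}c_{mn}\frac{(m+n+1)!^2}{m!^2\,n!^2}\,U^{m+2}V^n=\frac{U^2}{256\,\big[(1-U-V)^2-4UV\big]}=\frac{U^2}{256\,(z-\bar z)^2}.
$$

This checks the ratio $c_{mn}/c_{00}$ for all $m$ and $n$.

## 6 Discussion

We have computed the scalar box in $AdS_{d+1}$ with eight independent conformal dimensions. Its Mellin amplitude is the double series (3.10) with residues (3.14). The structure of simultaneous poles found in supersymmetric examples thus holds for the scalar box at generic masses. Together with the bubble and triangle of [1,3], this covers the one-particle irreducible one-loop four-point diagrams of $\phi^3+\phi^4$ theory, in the range where the box converges.

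Several questions remain open.

- The general residue (3.14) is a multiple finite sum, and we have reduced it to a single sum only in (4.2). A terminating balanced ${}_4F_3$ is a Racah polynomial, so there may be a group-theoretic form of the general case.

- We have not treated $d\ge7$, where subtractions are needed, or extremal couplings, where some $E_i$ vanishes.

- We extracted only the leading twist. The data of higher twists are contained in (3.10) at $s=\Delta_\phi+n$, and it would be useful to project them out.

- The derivation of (2.6) applies to any connected scalar graph. It would be interesting to find the analogue of the parameters $T_e$ for the double box.

## Appendix A: The Jacobian

Regard $A$ as a general symmetric matrix subject to two constraints. Then

$$
d^4\alpha\,d^4\lambda=\delta(A_{13})\,\delta(A_{24})\,d^{10}A,\qquad d^{10}A=(\det\Omega)^{-5}\,d^{10}\Omega .
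$$

The map from $(\log\epsilon_i,\log a,\log b)$ to the six $\log\Omega_{ij}$ with $i<j$ is linear, with determinant $\pm2$. We also have $\prod_{i<j}\Omega_{ij}=(ab)^2\prod_i\epsilon_i^3$, and $d\Omega_{ii}=\epsilon_i^2\,dg_i$ at fixed $\epsilon_i$. Hence

$$
d^{10}\Omega=2ab\;da\,db\,d^4g\prod_i\epsilon_i^5\,d\log\epsilon_i,\qquad \det\Omega=\det\hat\Omega\,\prod_i\epsilon_i^2 .
$$

From (3.2),

$$
\delta(A_{13})\,\delta(A_{24})=\frac{(\det\hat\Omega)^2}{ab}\,\delta(g_1g_3-\Theta)\,\delta(g_2g_4-\Theta)\prod_i\epsilon_i .
$$

The delta functions reduce $d^4g$ to $d\log g_1\,d\log g_2=2\,d\theta\,d\varphi$. Altogether,

$$
d^4\alpha\,d^4\lambda=4(\det\hat\Omega)^{-3}\,da\,db\,d\theta\,d\varphi\prod_i\epsilon_i^{-4}\,d\log\epsilon_i .
$$

By (3.3), $\det\hat\Omega=\Lambda^2\Theta$. Substituting $\epsilon_i^{-2}=\Lambda\xi_i$ gives (3.4).

## Appendix B: The density at complex arguments

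In this appendix $\lesssim$ means "at most a constant multiple of", with constants independent of the integration variables and of $a,b$.

Consider an edge $e=ij$, and let $c=r_e^2$, which is $a$ or $b$. Put $\zeta=\xi_i\sqrt{1-c}/T_e$ and $\zeta'=\xi_j\sqrt{1-c}/T_e$. These are positive and do not depend on $c$. The factor of this edge in (3.6) is

$$
\mathcal K(c)=\Big(\frac{\zeta\zeta'}{1-c}\Big)^{\nu/2}e^{-(\zeta+\zeta')/\sqrt{1-c}}\;j_\nu\Big(\sqrt{\frac{c\,\zeta\zeta'}{1-c}}\Big),\qquad j_\nu(z)=z^{-\nu}I_\nu(2z).
$$

Since $j_\nu$ is even and entire, $\mathcal K$ is holomorphic for $|c|<1$. The large-argument expansion of $I_\nu$ gives

$$
|j_\nu(z)|\lesssim(1+|z|)^{-\nu-1/2}\,e^{2|\mathrm{Re}\,z|}.
$$

For real $z$ the reverse inequality also holds, because $j_\nu>0$ there when $\nu>-1$.

Define

$$
\omega=|1-c|^{1/2},\qquad P=\mathrm{Re}\,\frac1{\sqrt{1-c}},\qquad Q=\Big|\mathrm{Re}\sqrt{\frac c{1-c}}\Big| .
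$$

Since $|\arg(1-c)|<\pi/2$, we have $1/(\sqrt2\,\omega)\le P\le1/\omega$. The identity $2(\mathrm{Re}\sqrt x)^2=|x|+\mathrm{Re}\,x$ gives

$$
P^2-Q^2=\frac12\Big(1+\frac{1-|c|}{|1-c|}\Big)\ge\frac12,\qquad\text{so}\qquad P-Q\ge\frac1{4P}\ge\frac\omega4 .
$$

The exponential decay of $|\mathcal K|$ is therefore governed by

$$
P(\sqrt\zeta-\sqrt{\zeta'})^2+2(P-Q)\sqrt{\zeta\zeta'}\ \ge\ \tfrac12S_\omega,\qquad S_\omega\equiv\frac{(\sqrt\zeta-\sqrt{\zeta'})^2}{\omega}+\omega\sqrt{\zeta\zeta'} .
$$

For real $c\in[0,1)$ we have $P=1/\omega$ and $P-Q=\omega/(1+\sqrt c)$, so the left side is also at most $2S_\omega$.

Now set

$$
\mathcal E(\omega,\kappa)=\Big(\frac{\zeta\zeta'}{\omega^2}\Big)^{\nu/2}\Big(1+\frac{\sqrt{\zeta\zeta'}}{\omega}\Big)^{-\nu-1/2}e^{-\kappa S_\omega}.
$$

We obtain

$$
|\mathcal K(c)|\lesssim\mathcal E(\omega,\tfrac14)\quad(|c|<1),\qquad\qquad \mathcal E(\tilde\omega,2)\lesssim\mathcal K(\tilde c)\quad(\tfrac12\le\tilde c<1).
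\tag{B.1}
$$

For $|c|\ge\frac12$ the power prefactors on the two sides are comparable. For $|c|<\frac12$, $\omega$ is bounded away from zero and they differ by at most a power of $1+\sqrt{\zeta\zeta'}$. This is absorbed by lowering $\kappa$ from $\frac12$ to $\frac14$.

Suppose that $K^{-1}\le\omega/\tilde\omega\le K$ on all four edges, and allow the constants to depend on $K$. Then $S_\omega\ge S_{\tilde\omega}/K$. Since $S$ is homogeneous of degree one in $(\zeta,\zeta')$, (B.1) gives

$$
|\mathcal K(c;\zeta,\zeta')|\lesssim\mathcal K\Big(\tilde c;\frac\zeta{8K},\frac{\zeta'}{8K}\Big).
$$

The four $T_e$ have phases in $(-\pi/4,\pi/4)$, so $|\Lambda|$ is comparable to its value at $(\tilde a,\tilde b)$. The same is true of $|\Theta|$. The modulus of the integrand of (3.6) at $(a,b,\xi_i)$ is thus bounded by a constant times the integrand at $(\tilde a,\tilde b,\xi_i/8K)$. Integrating gives (3.8).

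By (3.7) there is a point $(\tilde a,\tilde b)$ at which $\rho$ is finite. The integrand at that point supplies an integrable majorant on each compact subset of $|a|,|b|<1$, so $\rho$ is holomorphic there.

Finally, replacing every term in the series for $j_\nu$ by its modulus amounts to replacing $Q$ by $|c/(1-c)|^{1/2}$. For small $|c|$ we still have $P^2-Q^2\ge\frac12$, so the same majorant applies. This proves that (3.12) converges uniformly near $a=b=0$.
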